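\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\s{\mathfrak{s}}
\def\vol{\textup{vol}}
\def\lk{\textup{lk}}

\title{Heegaard Floer homology and the degree of a map between homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For maps between Seifert fibered homology spheres, the rank of reduced Floer homology obeys the same degree inequality as hyperbolic volume. We show that for general homology spheres it gives no bound on the degree at all. If $\Sigma$ is an aspherical Brieskorn sphere, then every integer is the degree of a map to $\Sigma$ from a hyperbolic homology sphere with one fixed reduced Floer homology. In the other direction, we prove the inequality, with coefficients of characteristic $p$, for every cyclic branched cover of a homology sphere along a knot whose degree is a power of the prime $p$.
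\end{abstract}

\section{Introduction}

The Heegaard Floer theory of Ozsv\'ath and Szab\'o \cite{OS1} assigns to a rational homology sphere $Y$ a finite-dimensional $\F[U]$-module $HF_{red}(Y)$, the cokernel of a large power of $U$ on $HF^+(Y)$. We take $\F=\Z/2\Z$ unless another field is specified, and we sum over all $Spin^c$ structures. By a homology sphere we mean an integral one.

The dimension of $HF_{red}$ is often regarded as a measure of complexity, and a basic test of such a measure is its behavior under maps. The model is the Gromov--Thurston inequality $\vol(Y)\geq|\deg f|\,\vol(Y_0)$ for a map $f\colon Y\to Y_0$ of closed hyperbolic $3$-manifolds. Karakurt and Lidman \cite{KL} proved its counterpart
\begin{equation}\label{eq:degree}
\dim HF_{red}(Y)\ \geq\ |\deg f|\,\dim HF_{red}(Y_0)
\end{equation}
for maps between Seifert fibered homology spheres. Karakurt, Lidman and Tweedy \cite{KLT} drew out the analogy with volume and proved a matching rigidity theorem: when both manifolds are aspherical, a map of non-zero degree realizing equality is homotopic to a fiber-preserving branched covering. The natural question is whether \eqref{eq:degree} holds for all homology spheres.

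Outside the Seifert setting, rank inequalities without the factor $|\deg f|$ are known for several kinds of maps. These include pinches along tori, by Hanselman--Rasmussen--Watson \cite{HRW} and Binns--Ghosh \cite{BinnsGhosh}, regular covers of prime power degree, by Lidman--Manolescu \cite{LM}, and double branched covers, by Hendricks--Lidman--Lipshitz \cite{HLL}. Our main result is that \eqref{eq:degree} is false in general, and that no weakening of it can bound the degree.

\begin{theorem}\label{thm:main}
Let $\Sigma=\Sigma(a_1,a_2,a_3)$ be an aspherical Brieskorn homology sphere. There are a finite-dimensional $\F[U]$-module $H$ and a constant $v$ with the following property. For every integer $d$, there are infinitely many hyperbolic homology spheres $Y$ with $\vol(Y)<v$ such that
\begin{enumerate}[(i)]
\item $HF_{red}(Y)\cong H$ as ungraded $\F[U]$-modules, and
\item there is a $\pi_1$-surjective map $Y\to\Sigma$ of degree $d$.
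\end{enumerate}
\end{theorem}

The proof works over any field, with the same manifolds. Recall that the Seifert volume of Brooks and Goldman \cite{BG} is a non-negative invariant $SV$ of closed oriented $3$-manifolds which satisfies $SV(Y)\geq|\deg f|\,SV(Y_0)$ for every map $f\colon Y\to Y_0$. It is positive on aspherical Seifert homology spheres.

\begin{corollary}\label{cor:main}
For every aspherical Brieskorn homology sphere $Y_0$, inequality \eqref{eq:degree} fails by an arbitrarily large factor, even for branched coverings $f$ whose domain is a hyperbolic homology sphere. Moreover, the Seifert volume of a hyperbolic homology sphere is not bounded by any function of its hyperbolic volume and $\dim HF_{red}$.
\end{corollary}

Theorem~\ref{thm:main} comes from playing two kinds of twisting against each other. Changing the framing of the $2$-handle of a Mazur manifold does not change the rank of the Floer homology of its boundary \cite{AK}. We arrange a map to $\Sigma$ which sends the twisting curve to the singular fiber of order $a_i$. The circle action on $\Sigma$ then allows the map to survive a change of framing by $a_i$, and the degree changes by the linking number of this fiber with a regular one.

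The picture is different for cyclic branched covers. Here we can prove \eqref{eq:degree}, including the degree factor, with no assumption on the geometry. Write $\F_p=\Z/p\Z$.

\begin{theorem}\label{thm:cyclic}
Let $K$ be a knot in a homology sphere $Y_0$, let $q$ be a power of a prime $p$, and let $Y$ be the $q$-fold cyclic cover of $Y_0$ branched along $K$. Then
\[
\dim HF_{red}(Y;\F_p)\ \geq\ q\,\dim HF_{red}(Y_0;\F_p).
\]
\end{theorem}

When $K$ is a singular fiber of a Seifert homology sphere, this is contained in \cite[Theorem 1.1]{KL}; Baraglia and Hekmati \cite{BH} have also studied the difference of the two sides in that case. For $q=2$, the inequality $\dim\widehat{HF}(Y)\geq\dim\widehat{HF}(Y_0)$ is proved in \cite{HLL}. Our proof is a refinement of the Smith-theoretic argument of \cite{LM}.

\begin{remark}
We do not decide whether $\dim HF_{red}(Y)\geq\dim HF_{red}(Y_0)$ for every map of non-zero degree between homology spheres, nor the corresponding question about $\widehat{HF}$ and degree one maps raised in \cite{HRW}. Also, the isomorphisms in Theorem~\ref{thm:main} are not claimed to respect gradings. The assumption that $\Sigma$ has three singular fibers is used in an essential way in Lemma~\ref{lem:group}\eqref{it:relation}.
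\end{remark}

\subsection*{Outline}
In Section~\ref{s:spheres} we describe families of Dehn fillings with constant reduced Floer homology. In Section~\ref{s:fibers} we map such a family to a Brieskorn sphere, compute the degrees, and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Theorem~\ref{thm:cyclic} is proved in Section~\ref{s:cyclic}, and Section~\ref{s:exam} contains examples.

\section{Floer homology, non-separating spheres, and surgery}\label{s:spheres}

Write $Y(K;n)$ for $n$-surgery on a null-homologous knot $K\subset Y$. We start with a version of Akbulut and Karakurt's observation on Mazur manifolds \cite[Proposition 1.2]{AK}; see \cite{DLMS} for an instanton analogue. We include a proof since we need it in slightly greater generality.

\begin{lemma}\label{lem:sphere}
Let $K$ be a knot in a homology sphere $Y$ such that $Y(K;0)$ contains a non-separating $2$-sphere. Then $HF_{red}(Y(K;1))\cong HF_{red}(Y)$ as ungraded $\F[U]$-modules.
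\end{lemma}

\begin{proof}
We have $Y(K;0)=N\#(S^1\times S^2)$ for a homology sphere $N$. Let $\Lambda=\F[T,T^{-1}]$ be the group ring of $H^1(Y(K;0))$. By \cite[Theorem 9.21]{OS1}, there is a long exact sequence of $\Lambda[U]$-modules
\[
\cdots\to HF^+(Y)\otimes\Lambda\to\underline{HF}^+(Y(K;0);\Lambda)\to HF^+(Y(K;1))\otimes\Lambda\to\cdots.
\]
Let $Q=\F(T)$, which is flat over $\Lambda$. The twisted complex of $S^1\times S^2$ is the mapping cone of multiplication by $1-T$. By the connected sum formula, the middle term therefore vanishes after tensoring with $Q$; see also \cite{Ni}. Hence
\[
HF^+(Y)\otimes_\F Q\cong HF^+(Y(K;1))\otimes_\F Q
\]
as $Q[U]$-modules. Passing to the cokernels of a large power of $U$ gives the same statement for $HF_{red}$. A finite-dimensional module on which $U$ is nilpotent is determined by the ranks of the powers of $U$, and these are unchanged by field extension.
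\end{proof}

Let $M$ be a compact, connected, oriented $3$-manifold bounded by three tori $T_1,T_2,T_3$, with a basis $\mu_i,\lambda_i$ chosen for each $H_1(T_i)$. We call $M$ a \emph{Mazur exterior} if
\begin{enumerate}[(a)]
\item $\mu_1,\mu_2,\mu_3$ is a basis of $H_1(M)$, and
\item for each $i$ there is a properly embedded, connected, oriented planar surface $P_i\subset M$ whose boundary consists of curves on $T_i$ parallel to $\pm\lambda_i$, with $[\partial P_i]=\lambda_i$ in $H_1(T_i)$.
\end{enumerate}
By (b), each $\lambda_i$ vanishes in $H_1(M)$. So the conditions are preserved if we add a multiple of $\lambda_i$ to $\mu_i$. For $k=(k_1,k_2,k_3)\in\Z^3$, let $M(k)$ be the result of filling each $T_i$ along $\mu_i+k_i\lambda_i$. This is a homology sphere by (a).

\begin{proposition}\label{prop:constant}
If $M$ is a Mazur exterior, then the ungraded $\F[U]$-module $HF_{red}(M(k))$ is independent of $k$ up to isomorphism.
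\end{proposition}

\begin{proof}
Let $c\subset M(k)$ be the core of the $i$th solid torus. Its meridian is $\mu_i+k_i\lambda_i$ and its Seifert longitude is $\pm\lambda_i$, where the sign depends only on the orientation of the basis $\mu_i,\lambda_i$. Thus $+1$-surgery on $c$ changes $k_i$ by $\pm1$, with a sign independent of $k$, and fixes the other coordinates. In the $0$-surgery on $c$, the surface $P_i$ caps off to an embedded sphere. This sphere meets $\mu_i$ algebraically once, so it is non-separating. Now apply Lemma~\ref{lem:sphere} repeatedly.
\end{proof}

\section{Twisting along singular fibers}\label{s:fibers}

Fix pairwise coprime integers $a_1,a_2,a_3\geq2$ such that
\[
\Sigma=\Sigma(a_1,a_2,a_3)=\{z_1^{a_1}+z_2^{a_2}+z_3^{a_3}=0\}\cap S^5
\]
is aspherical. Equivalently, $\sum 1/a_i<1$. Put $A=a_1a_2a_3$. The circle acts on $\Sigma$ with weight $A/a_i$ on $z_i$, and we orient all orbits by this action. The singular fiber $F_i=\{z_i=0\}$ has isotropy of order $a_i$. The function $z_i/|z_i|$ has degree $\pm1$ on a meridian of $F_i$ and degree $A/a_i$ on a regular fiber $R$, so
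\begin{equation}\label{eq:lk}
\lk(F_i,R)=\pm A/a_i.
\end{equation}

Let $G=\pi_1(\Sigma)$, let $h\in G$ be the class of a regular fiber, and let $s_i\in G$ be represented by $F_i$. Then $h$ is central and $s_i^{a_i}=h$. The quotient $G/\langle h\rangle$ is the triangle group
\[
\Gamma=\langle x_1,x_2,x_3\mid x_1^{a_1},\ x_2^{a_2},\ x_3^{a_3},\ x_1x_2x_3\rangle,
\]
which acts on the hyperbolic plane. With suitable base paths, the image of $s_i$ generates the vertex stabilizer $\langle x_i\rangle$. See \cite{Milnor} for these facts.

\begin{lemma}\label{lem:group}
Let $s$ be one of $s_1,s_2,s_3$.
\begin{enumerate}[(i)]
\item\label{it:central} The centralizer of $s$ in $G$ is $\langle s\rangle$.
\item\label{it:relation} Finitely many conjugates of $s$ generate $G$, and there is a relation
\begin{equation}\label{eq:relation}
\prod_{l=1}^m g_l\,s^{e_l}g_l^{-1}=1\qquad\text{with } g_l\in G,\quad e_l=\pm1,\quad\sum_{l=1}^m e_l=1.
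\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $s=s_1$.

\eqref{it:central} An element of $\Gamma$ commuting with a non-trivial rotation fixes its center. So an element of $G$ commuting with $s$ lies in $\langle s,h\rangle=\langle s\rangle$.

\eqref{it:relation} Killing $s$ kills $h$ and $x_1$. The quotient is $\langle x_2,x_3\mid x_2^{a_2},x_3^{a_3},x_2x_3\rangle$, which is trivial since $a_2$ and $a_3$ are coprime. Hence the conjugates of $s$ generate $G$, and finitely many suffice. As $G$ is perfect, $s^{-1}$ is a product of commutators of words in these conjugates. Such a product is a word in conjugates of $s$ with exponent sum zero. Multiplying it by $s$ gives \eqref{eq:relation}.
\end{proof}

We next realize \eqref{eq:relation} by a knot. The use of band moves below follows Johnson's construction of knot groups with a prescribed quotient \cite{Johnson}.

\begin{lemma}\label{lem:knot}
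For each $i$, there are an oriented knot $K_i\subset S^1\times S^2$ meeting $\{pt\}\times S^2$ algebraically once, and a surjection $\pi_1(S^1\times S^2\setminus K_i)\to G$ sending the oriented meridian to a conjugate of $s_i$.
\end{lemma}

\begin{proof}
Put $s=s_i$. Relation \eqref{eq:relation} defines a homomorphism to $G$ from the fundamental group of $S^2\setminus\{p_1,\dots,p_m\}$. Pull it back to the complement of the link $S^1\times\{p_1,\dots,p_m\}$, and orient the $l$th component according to the sign $e_l$. Every oriented meridian then maps to a conjugate of $s$, and the link meets $\{pt\}\times S^2$ algebraically once. Now add finitely many split unknots, and send their meridians to conjugates of $s$ which generate $G$. We obtain an oriented link $L$, in the same homology class, and a surjection $\rho\colon\pi_1(S^1\times S^2\setminus L)\to G$ sending all oriented meridians to conjugates of $s$.

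It remains to reduce the number of components while keeping these properties. Join two different components by an arc, and use the two halves of the arc to base their meridians at its midpoint. The images of these meridians are conjugate. Since $\rho$ is onto, we can make them equal to the same element $g$ by inserting a loop into the arc. By general position, we may keep the arc embedded.

Let $B$ be a regular neighborhood of the arc. It meets $L$ in a trivial two-string tangle, whose group is generated by the two meridians. On this group, $\rho$ is therefore given by $x\mapsto g^{\ell(x)}$, where $\ell$ is the total linking number with the oriented strings. The same formula defines a homomorphism on the group of any oriented tangle in $B$ with the same oriented endpoints, and its restriction to $\partial B\setminus L$ does not depend on the tangle. By van Kampen's theorem, $\rho$ survives the oriented band move in $B$ which joins the two components. It remains onto, because the group of a trivial tangle is generated by loops in $\partial B\setminus L$. Repeating this step produces $K_i$.
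\end{proof}

To obtain hyperbolic manifolds we use surgery on a null-homotopic knot, as in \cite{BW}, together with two results of Myers. Call a compact, connected, orientable $3$-manifold with non-empty boundary \emph{excellent} if it is irreducible and boundary-irreducible, it is not a ball, and each properly embedded incompressible surface of Euler characteristic zero is boundary-parallel. For such ambient manifolds, \cite[Theorem 1.1 and Lemma 2.1]{Myers} give the following.
\begin{enumerate}[(M1)]
\item If no component of $\partial X$ is a sphere, then every knot in $X$ is homotopic to one with excellent exterior.
\item Suppose that cutting $W$ along a properly embedded two-sided surface $P$ gives an excellent manifold $X$. Suppose also that each component of $P$ has negative Euler characteristic, and that the two copies of $P$ and the closure of their complement in $\partial X$ are incompressible in $X$. Then $W$ is excellent.
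\end{enumerate}

\begin{proposition}\label{prop:exterior}
There are a Mazur exterior $M$, whose interior is hyperbolic of finite volume, and a surjection $\rho\colon\pi_1(M)\to G$ such that $\rho(\mu_i)=1$ and $\rho(\lambda_i)$ is conjugate to $s_i$ for $i=1,2,3$.
\end{proposition}

\begin{proof}
Take the three knots of Lemma~\ref{lem:knot} in three copies of $S^1\times S^2$, and let $S_i$ be a sphere $\{pt\}\times S^2$ transverse to $K_i$. Form the connected sum $Z$ of the three copies, away from the knots and the spheres. Let $M'$ be the exterior of $K_1\cup K_2\cup K_3$ in $Z$. Let $\lambda_i$ be the oriented \emph{meridian} of $K_i$, let $\mu_i$ be any longitude, and put $P_i=S_i\cap M'$.

Suitably oriented, $P_i$ has $[\partial P_i]=\lambda_i$. The meridians thus vanish in $H_1(M')$, so $H_1(M')\cong H_1(Z)$ has basis $\mu_1,\mu_2,\mu_3$. Hence $M'$ is a Mazur exterior. Its fundamental group is the free product of the three knot groups, so we have a surjection $\rho'\colon\pi_1(M')\to G$ with $\rho'(\lambda_i)$ conjugate to $s_i$.

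The surface $P_i$ has an odd number of boundary components, and it is not a disk since $\rho'(\lambda_i)\neq1$. So $\chi(P_i)<0$. Let $X$ be the result of cutting $M'$ along $P=P_1\cup P_2\cup P_3$. It is connected, being the exterior of a collection of arcs in a six-times punctured $3$-sphere. Its boundary is made of two copies of $P$ and some annuli, and so contains no sphere. By (M1), there is a null-homotopic knot $J\subset X$ whose exterior $X_J$ is excellent.

The curves of $\partial P$ are essential in $\partial X_J$, since $\rho'$ is non-trivial on them. As $\partial X_J$ is incompressible, so are the copies of $P$ and the remaining pieces of $\partial X_J$. By (M2), the exterior $M'_J$ of $J$ in $M'$ is excellent. Its boundary consists of tori, so its interior is hyperbolic of finite volume by Thurston's hyperbolization theorem \cite{Thurston}.

Let $M$ be the result of $1/n$-surgery on $J\subset M'$, with respect to the Seifert framing. For large $n$, it is hyperbolic by Thurston's Dehn surgery theorem. Since $J$ is null-homotopic in $M'$, the surjection $\pi_1(M'_J)\to\pi_1(M')$ kills the peripheral subgroup of $J$. It therefore induces a surjection $\pi_1(M)\to\pi_1(M')$, which respects the curves $\mu_i,\lambda_i$ and is an isomorphism on $H_1$. The surfaces $P_i$ miss $J$, so $M$ is a Mazur exterior. Let $\rho$ be the composition of this surjection with $\rho'$.

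Finally, $\rho(\mu_i)$ commutes with $\rho(\lambda_i)$, and so equals $\rho(\lambda_i)^{u_i}$ for some $u_i\in\Z$ by Lemma~\ref{lem:group}\eqref{it:central}. Replace $\mu_i$ by $\mu_i-u_i\lambda_i$.
\end{proof}

Fix $M$ and $\rho$ as in Proposition~\ref{prop:exterior}. For $j=(j_1,j_2,j_3)\in\Z^3$, set
\[
Y_j=M(a_1j_1,\,a_2j_2,\,a_3j_3).
\]
The next lemma is the key step.

\begin{lemma}\label{lem:degree}
There are an integer $d_0$ and signs $\epsilon_1,\epsilon_2,\epsilon_3$ such that, for every $j\in\Z^3$, there is a $\pi_1$-surjective map $f_j\colon Y_j\to\Sigma$ with
\begin{equation}\label{eq:formula}
\deg f_j=d_0+\epsilon_1a_2a_3\,j_1+\epsilon_2a_1a_3\,j_2+\epsilon_3a_1a_2\,j_3.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Sigma$ is aspherical, $\rho$ is induced by a smooth map $\phi\colon M\to\Sigma$. For the same reason, we may homotope $\phi$ so that it sends $T_i$ into the circle $F_i$, with degree $0$ on $\mu_i$ and degree $1$ on $\lambda_i$. Choose a regular fiber $R$ to which $\phi$ is transverse. Then $C=\phi^{-1}(R)$ is a closed $1$-manifold in the interior of $M$. We orient it by pulling back the co-orientation of $R$.

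Let $\theta_i\colon M\to S^1=\mathbb{R}/\Z$ be a smooth map which vanishes at the base point, has degree $1$ on $\mu_i$, and has degree $0$ on $\mu_l$ for $l\neq i$. It has degree $0$ on every $\lambda_l$, since these curves are null-homologous. Using the circle action on $\Sigma$, define
\[
\phi_j(x)=\Big(-\sum_{i=1}^3 j_i\,\theta_i(x)\Big)\cdot\phi(x).
\]
As $F_i$ is an orbit, $\phi_j$ still sends $T_i$ into $F_i$. One full turn of the action goes $a_i$ times around $F_i$. Hence $\phi_j\colon T_i\to F_i$ has degree $-a_ij_i$ on $\mu_i$ and degree $1$ on $\lambda_i$. It therefore has degree $0$ on the filling slope $\mu_i+a_ij_i\lambda_i$, and extends over the $i$th solid torus with values in $F_i$. This defines $f_j\colon Y_j\to\Sigma$.

On fundamental groups, $\phi_j$ agrees with $\rho$ modulo $\langle h\rangle$, so its image surjects onto $\Gamma$. The image also contains a conjugate of $s_1$, and hence contains $s_1^{a_1}=h$. Thus $f_j$ is $\pi_1$-surjective.

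We now compute the degree. The maps $\phi$ and $\phi_j$ have the same composition with the projection $\Sigma\to\Sigma/S^1$, and the filling solid tori are mapped into singular fibers. So $f_j$ is transverse to $R$, and $f_j^{-1}(R)=C$ as oriented $1$-manifolds. Counting the preimages of a generic point of $R$ shows that $\deg f_j$ is the degree of the restriction $f_j\colon C\to R$. Since the circle acts freely and transitively on $R$, we get
\[
\deg f_j=\deg(\phi|_C)-\sum_{i=1}^3 j_i\,\deg(\theta_i|_C).
\]
Put $d_0=\deg(\phi|_C)$. Up to sign, the class of $\theta_i$ in $H^1(M)$ is Poincar\'e dual to $P_i$, as one sees by evaluating both on the basis $\mu_1,\mu_2,\mu_3$. Therefore $\deg(\theta_i|_C)=\pm\,C\cdot P_i$. Up to sign, $C\cdot P_i$ is the intersection number of $R$ with the singular $2$-chain $\phi(P_i)$. The boundary of this chain lies in $F_i$ and represents the fundamental class of $F_i$, because $[\partial P_i]=\lambda_i$. By \eqref{eq:lk},
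\[
\deg(\theta_i|_C)=\pm\,\lk(F_i,R)=\pm A/a_i,
\]
and \eqref{eq:formula} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H=HF_{red}(M(0,0,0))$ and $v=\vol(M)$. By Proposition~\ref{prop:constant}, every $Y_j$ has $HF_{red}(Y_j)\cong H$.

Fix $d\in\Z$. The integers $a_2a_3$, $a_1a_3$ and $a_1a_2$ have no common factor, so Lemma~\ref{lem:degree} provides a $j$ with $\deg f_j=d$. The right-hand side of \eqref{eq:formula} does not change if we add a multiple of $(\epsilon_1a_1,\epsilon_2a_2,-2\epsilon_3a_3)$ to $j$. Hence there is a sequence of triples $j$ with $\deg f_j=d$ and $\min_i|j_i|\to\infty$. By Thurston's Dehn surgery theorem \cite{Thurston}, all but finitely many of the corresponding $Y_j$ are hyperbolic, and their volumes are less than $v$ and converge to $v$. In particular, they include infinitely many distinct manifolds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
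An aspherical Brieskorn homology sphere $Y_0$ has $HF_{red}(Y_0)\neq0$ \cite{Eftekhary} and $SV(Y_0)>0$. Let $d\to\infty$ in Theorem~\ref{thm:main}. The left-hand side of \eqref{eq:degree} is constant and $\vol(Y)$ is bounded, while the right-hand side of \eqref{eq:degree} and $SV(Y)\geq d\,SV(Y_0)$ tend to infinity. By a theorem of Edmonds \cite{Edmonds}, a $\pi_1$-surjective map of degree at least $3$ between closed oriented $3$-manifolds is homotopic to a branched covering.
\end{proof}

\section{Cyclic branched covers}\label{s:cyclic}

In this section $q$ is a power of a prime $p$, and all Floer homology groups, as well as the homology groups in the Smith inequality, have coefficients in $\F_p$. For an unbranched cover, Lidman and Manolescu \cite{LM} bound the reduced Floer homology in a pulled-back $Spin^c$ structure from below by that in one $Spin^c$ structure downstairs. We need to know that all the $Spin^c$ structures with a given pullback contribute at once.

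\begin{proposition}\label{prop:cover}
Let $\pi\colon\widetilde Z\to Z$ be a $q$-fold cyclic covering of rational homology spheres. For every $\s\in Spin^c(Z)$,
\[
\dim HF_{red}(\widetilde Z,\pi^*\s)\ \geq\sum_{\s'\,:\,\pi^*\s'=\pi^*\s}\dim HF_{red}(Z,\s').
\]
In particular, $\dim HF_{red}(\widetilde Z)\geq\dim HF_{red}(Z)$.
\end{proposition}

\begin{proof}
Let $D$ be the deck group. We recall two facts from \cite[Section 3]{LM}. First, pull back a metric and a flat $Spin^c$ connection from $(Z,\s)$. Finite-dimensional approximation of the Seiberg--Witten flow on $\widetilde Z$ then gives a Conley index $X$, which is a compact based $(S^1\times D)$-space. Up to suspension, $X$ represents the Seiberg--Witten Floer spectrum of $(\widetilde Z,\pi^*\s)$, and the fixed set $X^D$ represents that of $(Z,\s)$. Second, if such a Conley index $X'$ represents the spectrum of $(Z',\mathfrak t)$, then for all large $m$,
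\begin{equation}\label{eq:LM}
\dim\widetilde H_*\big(X'\wedge_{S^1}S(\C^m)_+\big)=m+2\dim HF_{red}(Z',\mathfrak t).
\end{equation}
Here $S(\C^m)$ is the unit sphere, on which $S^1$ acts by scalars.

For a character $\chi\colon D\to S^1$, let $L_\chi\to Z$ be the flat line bundle whose sections are the functions $\psi$ on $\widetilde Z$ with $g\psi=\chi(g)\psi$ for all $g\in D$. Put $\s_\chi=\s\otimes L_\chi$. The group $H^2(Z;\Z)$ is naturally isomorphic to $\mathrm{Hom}(\pi_1(Z),S^1)$, and likewise for $\widetilde Z$. So the $\s_\chi$ are exactly the $q$ distinct $Spin^c$ structures with pullback $\pi^*\s$.

The flat bundle $\pi^*L_\chi$ is canonically trivial. Thus, if we start from $\s_\chi$ instead of $\s$, we obtain the same configuration space and the same flow on $\widetilde Z$. The only change is that the action of $D$ on spinors is multiplied by $\chi^{-1}$. Choose the radius and the eigenvalue cutoff in the approximation large enough for all $q$ characters. The first fact above, applied to $\s_\chi$, then says that
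\[
X_\chi=\{x\in X: gx=\chi(g)x\text{ for all }g\in D\}
\]
represents the spectrum of $(Z,\s_\chi)$ up to suspension.

Now let $V$ be the sum of $m$ copies of the complex regular representation of $D$, with $S^1$ acting by scalars. Each eigenspace $V_\chi$ has dimension $m$. The group $D$ acts on
\[
W=X\wedge_{S^1}S(V)_+.
\]
A point $[x,w]$ other than the base point is fixed exactly when, for each $g\in D$, there is a scalar $z\in S^1$ with $gx=zx$ and $gw=zw$. This happens exactly when $w\in V_\chi$ and $x\in X_\chi$ for some character $\chi$. Hence
\[
W^D=\bigvee_\chi X_\chi\wedge_{S^1}S(V_\chi)_+.
\]
Since $D$ is a $p$-group, the Smith inequality gives $\dim\widetilde H_*(W)\geq\dim\widetilde H_*(W^D)$. For large $m$, equation \eqref{eq:LM} turns this into
\[
qm+2\dim HF_{red}(\widetilde Z,\pi^*\s)\ \geq\ \sum_\chi\big(m+2\dim HF_{red}(Z,\s_\chi)\big).
\]
The terms involving $m$ cancel, which proves the first claim. The second follows by summing over the $Spin^c$ structures on $\widetilde Z$ which are pullbacks.
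\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Let $K'$ be a null-homologous knot in a rational homology sphere $Y'$. The large surgery formula \cite[Section 4]{OS2}, \cite{Rasmussen} identifies $HF^+(Y'(K';n))$, for large $n$, with the sum of the groups $H_*(A^+_{\mathfrak t,s})$ over $\mathfrak t\in Spin^c(Y')$ and integers $-n/2<s\leq n/2$. These groups do not depend on $n$, and they are isomorphic to $HF^+(Y',\mathfrak t)$ once $|s|$ is large. Therefore
\begin{equation}\label{eq:large}
\dim HF_{red}(Y'(K';n))=n\dim HF_{red}(Y')+O(1)\qquad\text{as }n\to\infty.
\end{equation}

Since $q$ is a prime power, $Y$ is a rational homology sphere. The preimage $\widetilde K$ of $K$ bounds a lift of a Seifert surface. Under the covering of knot exteriors, the Seifert longitude of $\widetilde K$ maps to that of $K$, and the meridian maps to $q$ times the meridian. So the slope $n$ maps homeomorphically to the slope $qn$, and the covering extends to an unbranched $q$-fold cyclic covering
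\[
Y(\widetilde K;n)\to Y_0(K;qn).
\]
By Proposition~\ref{prop:cover} and \eqref{eq:large},
\[
n\dim HF_{red}(Y)\ \geq\ qn\dim HF_{red}(Y_0)+O(1).
\]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\section{Examples}\label{s:exam}

We first illustrate the construction of Section~\ref{s:fibers} for $\Sigma(2,3,7)$, whose reduced Floer homology is one-dimensional. Its fundamental group is
\[
G=\langle x,y,z\mid x^2=y^3=z^7=xyz\rangle,
\]
where $z$ represents the singular fiber of order $7$. The relations give $x=yz$, and then $zyz=y^2$. Setting $w=y^{-1}zy$, we find $y=wz$. So $G$ is generated by the conjugate elements $z$ and $w$, and $y^3=z^7$ becomes
\[
z^6\,(wzwzw)^{-1}=1.
\]
This is a relation of the form \eqref{eq:relation} with eleven terms. Lemma~\ref{lem:knot} now produces a knot $K\subset S^1\times S^2$ from eleven parallel circles, six running in one direction and five in the other, by ten band moves.

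Attaching a $2$-handle to $S^1\times B^3$ along $K$, with any framing, gives a Mazur manifold. The proofs of Proposition~\ref{prop:constant} and Lemma~\ref{lem:degree} apply equally well with one boundary torus. They show that the boundaries of these Mazur manifolds all have the same ungraded $HF_{red}$, that the boundaries for one residue class of framings modulo $7$ map to $\Sigma(2,3,7)$, and that each change of the framing by $7$ changes the degree by $6$. Thus \eqref{eq:degree} fails for all but finitely many framings in this residue class. Using all three singular fibers, as in Theorem~\ref{thm:main}, the degrees are $d_0\pm21j_1\pm14j_2\pm6j_3$.

By contrast, let $K$ be any knot in $\Sigma(2,3,7)$. Theorem~\ref{thm:cyclic} shows that its $2^n$-fold cyclic branched cover has $\dim HF_{red}\geq2^n$. When $K$ is hyperbolic and $n$ is large, these covers are hyperbolic. So among hyperbolic manifolds branched over $\Sigma(2,3,7)$, the cyclic covers of degree $2^n$ along knots have ranks growing at least linearly in the degree, while the covers in Corollary~\ref{cor:main} have constant rank.

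Finally, the factor $q$ in Theorem~\ref{thm:cyclic} cannot be improved. As noted in \cite{KLT}, the $5$-fold cover $\Sigma(2,3,35)$ of $\Sigma(2,3,7)$ has five-dimensional reduced Floer homology. The Floer homology of a Seifert homology sphere is torsion-free over $\Z$ (see \cite[Section 2]{KL}), so this dimension is the same over $\F_5$.

\end{document}
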